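\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hone}{(\mathbf{H_1})}
\newcommand{\Htwo}{(\mathbf{H_2})}
\newcommand{\HL}{(\mathbf{H_{Lip}})}

\title{Parameter recovery in contamination mixtures:\\
a short proof through chords of the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe an i.i.d.\ sample from the density
$(1-\lambda^\star)\phi+\lambda^\star\phi(\cdot-\mu^\star)$ on $\RR^d$, with
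$\phi$ known. Gadat, Kahn, Marteau and Maugis-Rabusseau showed that a minimum
$\LL^2$ contrast estimator recovers $(\lambda^\star,\mu^\star)$ at the minimax
rates, up to logarithms, even when the parameters vanish with $n$. We give a
short, self-contained proof. Their refined Cauchy--Schwarz inequality is
replaced by two identities between complex numbers of modulus one, followed by
Plancherel's formula. For the same estimator, the argument removes the
$\mathcal C^3$ assumption on $\phi$ and lowers the factor $\log^2 n$ to
$\log n$.
\end{abstract}

\noindent\textbf{AMS classification.} Primary 62G05; secondary 62G20.\\
\textbf{Keywords.} Contamination mixture, $\LL^2$ contrast, characteristic
function, minimax rate.

\section{Introduction}

The parameters of a finite mixture are much harder to estimate than its
density. When two components merge or a weight vanishes, distant parameters
produce almost the same distribution. Since the work of Chen \cite{Chen}, the
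usual approach has two steps: estimate the distribution, then bound the error on
the parameters by the error on the distribution. Inequalities of the latter kind
are obtained under strong identifiability conditions in \cite{Nguyen},
\cite{HK} and \cite{WMN}, and through moments and polynomial interpolation for
Gaussian mixtures in \cite{WY}, \cite{DWYZ} and \cite{NLRH}.

This paper concerns the two-component contamination model
\[
f^\star=(1-\lambda^\star)\phi+\lambda^\star\phi(\cdot-\mu^\star),
\]
in which $\phi$ is known and $(\lambda^\star,\mu^\star)$ may depend on the
sample size $n$. Building on \cite{BTWB}, Gadat, Kahn, Marteau and
Maugis-Rabusseau \cite{GKMM} define an estimator $(\hat\lambda_n,\hat\mu_n)$ by
minimizing an $\LL^2$ contrast over a grid. Their main result (Theorems 3.1 and
3.2 there) states that, uniformly over bounded $\mu^\star$,
\begin{equation}\label{eq:main}
\EE\big[(\lambda^\star\|\mu^\star\|)^2\|\hat\mu_n-\mu^\star\|^2\big]
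\lesssim\frac{\log^2n}{n},
\qquad
\EE\big[\|\mu^\star\|^4(\hat\lambda_n-\lambda^\star)^2\big]
\lesssim\frac{\log^2n}{n}.
\end{equation}
The second bound holds in the range
$\lambda^\star\|\mu^\star\|^2\ge\ell_n/\sqrt n$, where $\ell_n/\log n\to\infty$.
The hard part of their proof is a refinement of the Cauchy--Schwarz inequality
for differences of translates of $\phi$. It takes four lemmas, a partition of
$\RR^d\times\RR^d$ and Taylor expansions of order three. Do, Nguyen, Nguyen and
Ho \cite{DNNH} later obtained analogous rates for the maximum likelihood
estimator in more general families, under second-order identifiability and
regularity conditions.

Our aim is to give a simple proof of \eqref{eq:main}. At any fixed frequency,
the characteristic function of the mixing distribution
$(1-\lambda)\delta_0+\lambda\delta_\mu$ is a point $1+\lambda(z-1)$ on a chord
of the unit circle. Two such points always satisfy
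\begin{equation}\label{eq:chord}
\big|\lambda(z-1)-\lambda'(w-1)\big|\ \ge\ \tfrac12\,\lambda\,|z-1|\,|z-w|
\qquad(|z|=|w|=1).
\end{equation}
The right-hand side already has the shape $\lambda\|\mu\|\|\mu-\mu'\|$ of the
first loss in \eqref{eq:main}. It remains to integrate over small frequencies,
and a twin inequality takes care of $\lambda$. No derivative of $\phi$ is used,
and all positions of $\mu$ and $\mu'$ are treated at once. We obtain
\eqref{eq:main} for the same estimator, under weaker assumptions, on a larger
range of parameters, and with $\log n$ in place of $\log^2n$.

Section~\ref{s:prelim} defines the estimator and states a bound for the density.
Section~\ref{s:est} states the main results and Section~\ref{s:lb} the matching
lower bounds. Section~\ref{s:disc} discusses related arguments and the
Wasserstein distance. The proof of the main results is in Section~\ref{s:ub},
and Appendix~\ref{s:tec} checks that the assumptions of \cite{GKMM} imply ours.
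Section~\ref{s:W} and Appendix~\ref{s:lbproof} prove the complementary results
of \cite{GKMM}, namely the Wasserstein inequality and the lower bounds. They are
not needed for \eqref{eq:main}.

\medskip
\noindent\textbf{Notation.} We write $x\cdot y$ and $\|x\|$ for the Euclidean
product and norm, $\|A\|$ for the operator norm of a matrix, and $\|f\|_2$ for
the norm of $\LL^2(\RR^d)$. The Fourier transform is
$\cF f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$, so that
$\|\cF f\|_2^2=(2\pi)^d\|f\|_2^2$. The symbol $\lesssim$ hides a constant that
depends neither on $n$ nor on the unknown parameters. Statements of \cite{GKMM}
are numbered as in its arXiv version.

\section{A preliminary bound for the density}\label{s:prelim}

\subsection{Statistical setting}

Fix $M>0$ and put
\[
Q=[-M,M]^d,\qquad R=M\sqrt d,\qquad \Theta=[0,1]\times Q .
\]
Let $\phi$ be a probability density on $\RR^d$. For $\theta=(\lambda,\mu)$,
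write $\phi_\mu=\phi(\cdot-\mu)$ and
$f_\theta=(1-\lambda)\phi+\lambda\phi_\mu$. The observations $X_1,\dots,X_n$ are
i.i.d.\ with density $f^\star=f_{\theta^\star}$, where
$\theta^\star=(\lambda^\star,\mu^\star)\in\Theta$.

\subsection{The estimator and an oracle inequality}

Given a nonempty finite set $\cM\subset\Theta$, the estimator of \cite{GKMM} is
\begin{equation}\label{eq:est}
\hat\theta_n=(\hat\lambda_n,\hat\mu_n)\in
\operatorname*{arg\,min}_{\theta\in\cM}\gamma_n(\theta),
\qquad
\gamma_n(\theta)=\|f_\theta\|_2^2-\frac2n\sum_{i=1}^nf_\theta(X_i).
\end{equation}
We set $\hat f_n=f_{\hat\theta_n}$. The only probabilistic input to the upper
bounds is the following inequality, proved in Section~\ref{s:oracle}.

\begin{theo}\label{th:oracle}
Suppose that $\phi\le B$. For every $\theta_0\in\cM$ and $x>0$,
\[
\PP\Big(\|\hat f_n-f^\star\|_2^2>3\|f_{\theta_0}-f^\star\|_2^2
+\frac{32Bx}{n}\Big)\le|\cM|\,e^{-x}.
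\]
\end{theo}

Bounds of this type are standard for minimum contrast estimators (see, e.g.,
\cite{Massart}). The auxiliary Theorem 2.1 of \cite{GKMM} is a version in
expectation with a leading constant close to $1$. That constant has no effect on
the rates.

\section{Estimation of the parameters}\label{s:est}

\subsection{Assumption on the baseline density}

\paragraph{Assumption $\Hone$.} \emph{There are constants $B$ and $L$ such that
$\phi\le B$ and $\|\phi_a-\phi\|_2\le L\|a\|$ for all $a\in Q$.}

\medskip
In \cite{GKMM}, the density belongs to $\mathcal C^3\cap\LL^2$ and satisfies a
condition called $\HL$: for some $g\in\LL^2$ with $\int g^2/\phi<\infty$,
\begin{equation}\label{eq:lip}
|\phi_a(x)-\phi(x)|\le\|a\|\,g(x)\qquad(x\in\RR^d,\ a\in Q).
\end{equation}
Inequality \eqref{eq:lip} with $g\in\LL^2$ already implies $\Hone$; see
Appendix~\ref{s:tec}.

\subsection{Rates for $(\lambda^\star,\mu^\star)$}

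The next proposition converts a bound on densities into a bound on parameters.
For $\mathcal C^3$ densities satisfying $\HL$, it is the key inequality of
\cite[Section 7.2]{GKMM}. We prove it in Section~\ref{s:stab}.

\begin{prop}\label{prop:stab}
Let $\phi$ be any probability density in $\LL^2(\RR^d)$. There is a constant
$\kappa=\kappa(\phi,M)>0$ such that, for all $\theta=(\lambda,\mu)$ and
$\theta'=(\lambda',\mu')$ in $\Theta$,
\begin{align}
\lambda\,\|\mu\|\,\|\mu-\mu'\|&\le\kappa\,\|f_\theta-f_{\theta'}\|_2,
\label{eq:stab1}\\
|\lambda-\lambda'|\,\|\mu\|\,\|\mu'\|&\le\kappa\,\|f_\theta-f_{\theta'}\|_2.
\label{eq:stab2}
\end{align}
\end{prop}

From now on, $\hat\theta_n$ is the estimator \eqref{eq:est} on the grid of
\cite{GKMM},
\[
\cM_n=\Big\{\frac{(i,k_1,\dots,k_d)}{\sqrt n}\ :\ i,k_j\in\mathbb Z,\quad
1\le i\le\sqrt n,\quad 1\le|k_j|\le M\sqrt n\Big\}.
\]
In the upper bounds we take $n\ge\max(2,M^{-2})$, which just says that
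$\log n>0$ and that the grid is nonempty. Their constants depend only on $\phi$
and $M$.

\begin{theo}\label{th:mu}
Under $\Hone$, there is a constant $C_1$ such that
\[
\sup_{\theta^\star\in\Theta}\ \EE_{\theta^\star}
\big[(\lambda^\star\|\mu^\star\|)^2\,\|\hat\mu_n-\mu^\star\|^2\big]
\le\frac{C_1\log n}{n}.
\]
\end{theo}

\begin{theo}\label{th:lambda}
Under $\Hone$, there are constants $K$ and $C_2$ such that, with
$\varepsilon_n=K\sqrt{(\log n)/n}$,
\[
\sup_{\theta^\star\in\Theta:\ \lambda^\star\|\mu^\star\|^2\ge2\varepsilon_n}
\EE_{\theta^\star}\big[\|\mu^\star\|^4\,(\hat\lambda_n-\lambda^\star)^2\big]
\le\frac{C_2\log n}{n}.
\]
\end{theo}

Both are proved in Section~\ref{s:rates}. They contain Theorems 3.1 and 3.2 of
\cite{GKMM}. Indeed, if $\ell_n/\log n\to\infty$, then
$\ell_n/\sqrt n\ge2\varepsilon_n$ for all but finitely many $n$. The remaining
values of $n$ only affect the constant, because the loss is at most $R^4$.

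\begin{rem}\label{rem:thr}
The introduction of \cite{GKMM} describes the range for $\lambda^\star$ as
$\lambda^\star\|\mu^\star\|^2\gtrsim n^{-1/2}$, which is wider than the range of
the theorem proved there. We do not claim the bound for $\hat\lambda_n$ itself
on that wider range. However, the thresholded estimator
$\tilde\lambda_n=\hat\lambda_n\mathbf 1\{\hat\lambda_n\|\hat\mu_n\|^2\ge
2\varepsilon_n\}$ attains the rate of Theorem~\ref{th:lambda} on the whole of
$\Theta$; see Appendix~\ref{s:thr}.
\end{rem}

\section{Lower bounds}\label{s:lb}

Theorems 4.1 and 4.2 of \cite{GKMM} assert that, for some admissible $\phi$, the
rates above are optimal up to the logarithm. We prove this for every density
satisfying the following condition, of a type also used in \cite{HK} and
\cite{WMN}.

\paragraph{Assumption $\Htwo$.} \emph{The density $\phi$ is positive, of class
$\mathcal C^2$, and for every $\rho>0$,}
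\[
I(\rho):=\sup_{\|a\|\le2\rho}\int\frac{\|D^2\phi(x-a)\|^2}{\phi(x)}\,dx<\infty .
\]
The standard Gaussian density satisfies $\Htwo$ and all the assumptions of
\cite{GKMM} (Appendix~\ref{s:tec}), so their two statements follow from those
below. Infima are taken over all estimators. Both theorems come from a single
two-point construction, given in Appendix~\ref{s:lbproof}.

\subsection{Strong contamination}

For $m,c>0$, let
\begin{align*}
\Theta_n(c)&=\{(\lambda,\mu)\in(0,1)\times\RR^d:\lambda\|\mu\|^2\ge c/\sqrt n\},\\
\Theta_n(m,c)&=\{(\lambda,\mu)\in\Theta_n(c):\|\mu\|\ge m\}.
\end{align*}

\begin{theo}\label{th:strong}
Under $\Htwo$, there is $C=C(\phi,m,c)>0$ such that, whenever $c<m^2\sqrt n$,
\[
\inf_{\hat\mu}\sup_{\theta\in\Theta_n(m,c)}
\EE_\theta\big[\lambda^2\|\hat\mu-\mu\|^2\big]\ge\frac Cn,
\qquad
\inf_{\hat\lambda}\sup_{\theta\in\Theta_n(m,c)}
\EE_\theta\big[(\hat\lambda-\lambda)^2\big]\ge\frac Cn .
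\]
\end{theo}

\subsection{Weak contamination}

\begin{theo}\label{th:weak}
Under $\Htwo$, there is $C=C(\phi,c)>0$ such that, for all $n\ge1$,
\[
\inf_{\hat\mu}\sup_{\theta\in\Theta_n(c)}
\EE_\theta\big[\lambda^2\|\mu\|^2\|\hat\mu-\mu\|^2\big]\ge\frac Cn,
\qquad
\inf_{\hat\lambda}\sup_{\theta\in\Theta_n(c)}
\EE_\theta\big[\|\mu\|^4(\hat\lambda-\lambda)^2\big]\ge\frac Cn .
\]
This remains true if the suprema are restricted to $\|\mu\|^2\le8c/\sqrt n$.
\end{theo}

\section{Discussion}\label{s:disc}

\subsection{Related work on inequalities between mixtures}

Two classical ideas lie behind our proof of Proposition~\ref{prop:stab}. The
first is to work where $\cF\phi$ does not vanish. It gives identifiability in
\cite{BMV} and in \cite[Proposition 2.1]{GKMM}, in both cases after taking
imaginary parts.

The second goes back to Prony: to compare two discrete measures, integrate a
polynomial that vanishes on the atoms of one of them. Test polynomials are
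central in \cite{WY} and \cite{NLRH}. With ordinary polynomials, a separate
theorem is needed to bound moment differences by a distance between densities,
as in \cite{DWYZ}, \cite{WMN} or \cite[Lemma 2]{NLRH}. Inequality
\eqref{eq:chord} corresponds instead to the trigonometric polynomial
$\bar t\,(t-1)(t-w)=t-(1+w)+w\bar t$ on the circle $|t|=1$. Its integral
involves just one value of the characteristic function and the conjugate of that
value, so no such theorem is needed.

We have not found this one-frequency argument in the literature on the model. It
relies on the convolution structure, and does not cover the non-location
families of \cite{DNNH}.

\subsection{Comparison with $W_2$}

Let $G_\theta=(1-\lambda)\delta_0+\lambda\delta_\mu$, and let $W_2^2(G,G')$ be
the infimum of $\int\|x-y\|^2d\pi(x,y)$ over the couplings $\pi$ of $G$ and
$G'$. Theorem 5.1 of \cite{GKMM} extends to every square integrable density.

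\begin{theo}\label{th:W}
In the setting of Proposition~\ref{prop:stab},
$W_2^2(G_\theta,G_{\theta'})\le3\kappa\|f_\theta-f_{\theta'}\|_2$.
\end{theo}

\section{Proofs of the upper bounds}\label{s:ub}

\subsection{Proof of Theorem~\ref{th:oracle}}\label{s:oracle}

Write $D_\theta=\|f_\theta-f^\star\|_2$. Fix $\theta\in\cM$, and put
$v=f_\theta-f_{\theta_0}$ and $S=\sum_{i=1}^n\big(v(X_i)-\EE v(X_i)\big)$.
Expanding the squares gives
\[
\gamma_n(\theta)-\gamma_n(\theta_0)=D_\theta^2-D_{\theta_0}^2-2S/n .
\]
All our densities take values in $[0,B]$. Hence $|v|\le B$ and
$\EE v(X_1)^2\le B\|v\|_2^2\le2B(D_\theta^2+D_{\theta_0}^2)$. Take $s=1/(8B)$.
Since $e^y\le1+y+y^2$ for $|y|\le1$, we have
$\EE e^{sv(X_1)}\le\exp\big(s\EE v(X_1)+s^2\EE v(X_1)^2\big)$. By independence,
\[
\EE e^{sS}\le\exp\Big(\frac{n(D_\theta^2+D_{\theta_0}^2)}{32B}\Big).
\]
If $\hat\theta_n=\theta$, then $\gamma_n(\theta)\le\gamma_n(\theta_0)$. Markov's
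inequality therefore gives
\[
\PP(\hat\theta_n=\theta)
\le\PP\Big(sS\ge\frac{n(D_\theta^2-D_{\theta_0}^2)}{16B}\Big)
\le\exp\Big(-\frac{n(D_\theta^2-3D_{\theta_0}^2)}{32B}\Big).
\]
Sum over the $\theta\in\cM$ for which $D_\theta^2>3D_{\theta_0}^2+32Bx/n$. \qed

\subsection{Proof of Proposition~\ref{prop:stab}}\label{s:stab}

For $\xi\in\RR^d$, put $z=e^{i\xi\cdot\mu}$ and $w=e^{i\xi\cdot\mu'}$. Then
\[
\cF(f_\theta-f_{\theta'})(\xi)=h\,\cF\phi(\xi),
\qquad\text{where}\quad h=\lambda(z-1)-\lambda'(w-1).
\]
As $|z|=|w|=1$, we have $\bar h=-\lambda\bar z(z-1)+\lambda'\bar w(w-1)$. It
follows that
\begin{equation}\label{eq:id}
h+w\bar h=\lambda\,\bar z\,(z-1)(z-w),
\qquad
h+zw\bar h=(\lambda'-\lambda)(z-1)(w-1).
\end{equation}
Both left-hand sides have modulus at most $2|h|$. Thus, if $(\alpha,a,b)$ is
either $(\lambda,\mu,\mu-\mu')$ or $(|\lambda-\lambda'|,\mu,\mu')$,
\[
\alpha\,|e^{i\xi\cdot a}-1|\,|e^{i\xi\cdot b}-1|\le2|h| .
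\]

The function $\cF\phi$ is continuous and equals $1$ at the origin. Choose a ball
$U$ centered at the origin, of radius at most $\pi/(2R)$, on which
$|\cF\phi|\ge1/2$. Since $\|a\|,\|b\|\le2R$, and $|e^{it}-1|\ge|t|/2$ for
$|t|\le\pi$, we get
\[
\alpha\,|\xi\cdot a|\,|\xi\cdot b|\le8|h|
\le16\,|\cF(f_\theta-f_{\theta'})(\xi)|\qquad(\xi\in U).
\]
Square, integrate over $U$ and apply Plancherel's formula:
\[
\omega\,\alpha^2\|a\|^2\|b\|^2\le256\,(2\pi)^d\,\|f_\theta-f_{\theta'}\|_2^2,
\qquad
\omega:=\min_{\|p\|=\|q\|=1}\int_U(\xi\cdot p)^2(\xi\cdot q)^2\,d\xi .
\]
Here $\omega>0$, as the minimum of a positive continuous function on a compact
set. This proves \eqref{eq:stab1} and \eqref{eq:stab2} with
$\kappa=16(2\pi)^{d/2}\omega^{-1/2}$. \qed

\subsection{Proof of Theorems~\ref{th:mu} and~\ref{th:lambda}}\label{s:rates}

Choose $\theta_0=(\lambda_0,\mu_0)\in\cM_n$ within $n^{-1/2}$ of $\theta^\star$
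in each coordinate. Both $\mu_0$ and $\mu_0-\mu^\star$ lie in $Q$, so $\Hone$
gives
\[
\|f_{\theta_0}-f^\star\|_2
\le|\lambda_0-\lambda^\star|\,\|\phi_{\mu_0}-\phi\|_2
+\lambda^\star\|\phi_{\mu_0}-\phi_{\mu^\star}\|_2
\le\frac{L(R+\sqrt d)}{\sqrt n}.
\]
Apply Theorem~\ref{th:oracle} with $x=\log(n|\cM_n|)$. Since
$|\cM_n|\le\sqrt n\,(2M\sqrt n)^d$, we have $x\lesssim\log n$. So there is
$K=K(\phi,M)>0$ such that the event
\[
\cA=\big\{\kappa\|\hat f_n-f^\star\|_2\le\varepsilon_n\big\},
\qquad\varepsilon_n=K\sqrt{(\log n)/n},
\]
has probability at least $1-1/n$. On $\cA$, Proposition~\ref{prop:stab} gives
\begin{equation}\label{eq:good}
\lambda^\star\|\mu^\star\|\,\|\hat\mu_n-\mu^\star\|\le\varepsilon_n,
\qquad
|\hat\lambda_n-\lambda^\star|\,\|\mu^\star\|\,\|\hat\mu_n\|\le\varepsilon_n .
\end{equation}
The loss in Theorem~\ref{th:mu} never exceeds $4R^4$. Its expectation is thus at
most $\varepsilon_n^2+4R^4/n$, which proves Theorem~\ref{th:mu}.

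Now suppose that $\lambda^\star\|\mu^\star\|^2\ge2\varepsilon_n$. On $\cA$, the
first inequality in \eqref{eq:good} gives
$\|\hat\mu_n-\mu^\star\|\le\|\mu^\star\|/2$, hence
$\|\mu^\star\|\le2\|\hat\mu_n\|$. The second then gives
$\|\mu^\star\|^2|\hat\lambda_n-\lambda^\star|\le2\varepsilon_n$. The loss in
Theorem~\ref{th:lambda} never exceeds $R^4$, so its expectation is at most
$4\varepsilon_n^2+R^4/n$. \qed

\section{From the $\LL^2$ norm to the Wasserstein distance}\label{s:W}

\begin{proof}[Proof of Theorem~\ref{th:W}]
By symmetry, assume $\lambda\ge\lambda'$. Use the coupling
$(1-\lambda)\delta_{(0,0)}+(\lambda-\lambda')\delta_{(\mu,0)}
+\lambda'\delta_{(\mu,\mu')}$, and then the triangle inequality:
\begin{align*}
W_2^2(G_\theta,G_{\theta'})
&\le(\lambda-\lambda')\|\mu\|^2+\lambda'\|\mu-\mu'\|^2\\
&\le(\lambda-\lambda')\|\mu\|\big(\|\mu'\|+\|\mu-\mu'\|\big)
+\lambda'\big(\|\mu\|+\|\mu'\|\big)\|\mu-\mu'\|\\
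&=(\lambda-\lambda')\|\mu\|\|\mu'\|+\lambda\|\mu\|\|\mu-\mu'\|
+\lambda'\|\mu'\|\|\mu-\mu'\| .
\end{align*}
Proposition~\ref{prop:stab} bounds each of the three terms by
$\kappa\|f_\theta-f_{\theta'}\|_2$.
\end{proof}

\appendix

\section{Technical results}\label{s:tec}

\subsection{Relations between the assumptions}

Suppose that \eqref{eq:lip} holds with $g\in\LL^2$. Taking $\LL^2$ norms gives
the second part of $\Hone$, with $L=\|g\|_2$. At the point $x+a$, inequality
\eqref{eq:lip} gives $\phi(x)\le\phi(x+a)+R\,|g(x+a)|$. Averaging over $a\in Q$,
we obtain $\phi(x)\le(2M)^{-d}+R(2M)^{-d/2}\|g\|_2$. So $\Hone$ holds.

Now let $\phi$ be the standard Gaussian density. Then
$\|D^2\phi(x)\|\le(1+\|x\|^2)\phi(x)$ and
$\phi_a^2/\phi=e^{\|a\|^2}\phi_{2a}$, which give $\Htwo$. The case $a=0$ gives
$\int(\partial_j^2\phi)^2/\phi<\infty$ for each $j$, which is Assumption
$(\mathbf{H_D})$ of \cite{GKMM}. Finally, $\phi\in\mathcal C^3\cap\LL^2$, and
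the mean value theorem gives $\HL$ with $g(x)=(\|x\|+R)e^{R\|x\|}\phi(x)$.

\subsection{The thresholded estimator of Remark~\ref{rem:thr}}\label{s:thr}

Let $\theta^\star\in\Theta$ be arbitrary, and work on $\cA$. If
$\lambda^\star\|\mu^\star\|^2$ and $\hat\lambda_n\|\hat\mu_n\|^2$ are both less
than $2\varepsilon_n$, then $\tilde\lambda_n=0$ and
$\|\mu^\star\|^2|\tilde\lambda_n-\lambda^\star|<2\varepsilon_n$. Otherwise,
apply \eqref{eq:stab1} to $(\theta^\star,\hat\theta_n)$ or to
$(\hat\theta_n,\theta^\star)$. It gives
$\|\hat\mu_n-\mu^\star\|\le\frac12\max(\|\mu^\star\|,\|\hat\mu_n\|)$, hence
$\|\mu^\star\|\le2\|\hat\mu_n\|$. By \eqref{eq:good} and the definition of
$\tilde\lambda_n$,
\[
\|\mu^\star\|^2|\tilde\lambda_n-\lambda^\star|
\le2\|\mu^\star\|\|\hat\mu_n\|\,|\hat\lambda_n-\lambda^\star|
+4\|\hat\mu_n\|^2|\tilde\lambda_n-\hat\lambda_n|\le10\,\varepsilon_n .
\]
Therefore
$\EE\big[\|\mu^\star\|^4(\tilde\lambda_n-\lambda^\star)^2\big]
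\le100\,\varepsilon_n^2+R^4/n$.

\section{Proofs of the lower bounds}\label{s:lbproof}

We use Le Cam's two-point method. As in \cite[Appendix C]{GKMM}, the two mixing
distributions have the same mean. We need three standard facts about probability
densities $p$ and $q$ \cite[Section 2.4]{Tsybakov}: the Kullback--Leibler
divergence is additive over products, $\mathrm{KL}(p,q)\le\int(p-q)^2/q$, and
$1-\int\min(p,q)\le\sqrt{\mathrm{KL}(p,q)/2}$ (Pinsker's inequality).

\begin{lemma}\label{lem:two}
Assume $\Htwo$. Let $c,\rho>0$ and $\eta=\min\{c,(4I(\rho))^{-1/2}\}$. Let
$(\lambda_1,\mu_1)\in\Theta_n(c)$ satisfy $\lambda_1\le1/2$ and
$\|\mu_1\|\le\rho$, and put $\theta_s=(\lambda_s,\mu_s)=(\lambda_1/s,s\mu_1)$.
There is $s\in(1,2]$ such that every estimator $(\hat\lambda,\hat\mu)$ satisfies
\[
\max_{j\in\{1,s\}}\EE_{\theta_j}
\big[\lambda_j^2\|\mu_j\|^2\|\hat\mu-\mu_j\|^2\big]\ge\frac{\eta^2}{8n},
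\qquad
\max_{j\in\{1,s\}}\EE_{\theta_j}
\big[\|\mu_j\|^4(\hat\lambda-\lambda_j)^2\big]\ge\frac{\eta^2}{32n}.
\]
\end{lemma}

\begin{proof}
Define $s$ by $(s-1)\lambda_1\|\mu_1\|^2=\eta/\sqrt n$. Then $1<s\le2$, because
$\eta\le c$. Differentiating
$f_{\theta_t}(x)=\phi(x)-\lambda_1\int_0^1\mu_1\cdot\nabla\phi(x-ut\mu_1)\,du$
with respect to $t$ gives
\[
|f_{\theta_s}(x)-f_{\theta_1}(x)|
\le\lambda_1\|\mu_1\|^2\int_1^s\!\!\int_0^1\|D^2\phi(x-ut\mu_1)\|\,du\,dt .
\]
Since $f_{\theta_1}\ge\phi/2$, the Cauchy--Schwarz inequality yields
\[
\mathrm{KL}(f_{\theta_s},f_{\theta_1})
\le2\int\frac{(f_{\theta_s}-f_{\theta_1})^2}{\phi}
\le2I(\rho)\,(s-1)^2\lambda_1^2\|\mu_1\|^4\le\frac1{2n}.
\]
The densities $p_1$ and $p_s$ of the two $n$-samples thus satisfy
$\int\min(p_1,p_s)\ge1/2$. For any statistic $T$ and any points $y_1,y_s$ of the
same Euclidean space, it follows that
\[
\max_{j\in\{1,s\}}\EE_{\theta_j}\|T-y_j\|^2
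\ge\frac12\int\big(\|T-y_1\|^2+\|T-y_s\|^2\big)\min(p_1,p_s)
\ge\frac{\|y_1-y_s\|^2}{8}.
\]
For the first claim, take $T=\hat\mu$ and $y_j=\mu_j$, and note that
$\lambda_j\|\mu_j\|\,\|\mu_1-\mu_s\|=\eta/\sqrt n$ for both $j$. For the second,
take $T=\hat\lambda$ and $y_j=\lambda_j$, and note that
$\|\mu_j\|^2(\lambda_1-\lambda_s)\ge\eta/(2\sqrt n)$ for both $j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:strong} and~\ref{th:weak}]
Both $\|\mu_s\|$ and $\lambda_s\|\mu_s\|^2$ increase with $s$. So $\theta_s$
belongs to $\Theta_n(c)$, or to $\Theta_n(m,c)$, whenever $\theta_1$ does. Take
$\lambda_1=1/2$ in Lemma~\ref{lem:two}.

For Theorem~\ref{th:strong}, choose $\|\mu_1\|^2=\rho^2=2m^2$. Then
$\theta_1\in\Theta_n(m,c)$, and the factors $\|\mu_j\|^2\le8m^2$ can be absorbed
into the constant. For Theorem~\ref{th:weak}, choose
$\|\mu_1\|^2=2c/\sqrt n$ and $\rho^2=2c$.
\end{proof}

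\end{document}
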